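\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\newcommand{\cond}[1]{\parbox[t]{0.86\textwidth}{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CO}{\mathit{CO}}
\newcommand{\cl}{\mathit{cl}}

\title[Lefschetz fibrations and the maximum principle]{Fukaya categories of Lefschetz fibrations\\ via the maximum principle}
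\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Seidel's construction of the Fukaya category and closed-open string map of an exact Lefschetz fibration. All the analysis at infinity is reduced to the maximum principle for harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $\pi: E \to B$ be an exact symplectic Lefschetz fibration over an open disc. Its Fukaya category contains noncompact Lagrangian submanifolds, such as Lefschetz thimbles, and these must be pushed apart at infinity before one can take Floer cohomology. Two problems result. The displacements have to fit together on every Riemann surface that enters into an operation, and the pseudo-holomorphic curves have to be confined to a compact set.

Seidel \cite{main} solved both problems by regarding $B$ as the hyperbolic plane, and letting a flat $\mathit{PU}(1,1)$-connection govern the perturbations near infinity. The outcome, presented there as a construction, is the following theorem. Its terms are defined in Sections \ref{sub:ends} and \ref{sub:space}. As in \cite{main}, coefficients are in $\bZ/2$ and there are no gradings.

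\begin{thm}[Seidel] \label{th:main}
Let $\pi: E \to B$ be as in Section \ref{sub:space}.

(i) Regular Floer data exist for every pair of objects $(L_0,L_1)$, and for the closed string sector with any hyperbolic holonomy of rotation number $1$. They define finite-dimensional Floer complexes $\CF^*(L_0,L_1)$ and $\CF^*(E,1)$.

(ii) For any choice of regular Floer data, the $\CF^*(L_0,L_1)$ are the morphism complexes of an $A_\infty$-category $\cA$.

(iii) There is a chain map $\CO: \CF^*(E,1) \to \mathit{CC}^*(\cA,\cA)$ to the Hochschild cochain complex.

The operations in (ii) and (iii) count isolated solutions of the equation \eqref{eq:cr}.
\end{thm}

We reprove this, for the same class of fibrations, objects and Floer data.

\subsection{Past work}
Other definitions of $\cA$ use a single basis of thimbles \cite{II}, a double cover \cite{book}, a filtration of wrapped Floer complexes \cite{sylvan}, or localization (an unpublished idea of Abouzaid and Seidel, see \cite{gps,VI}). Earlier versions of $\CO$, by Perutz and by Abouzaid and Ganatra, are surveyed in \cite{main}. The attraction of Theorem \ref{th:main} is that a single Floer complex serves as the morphism space for each pair of objects. A version of that framework is used in \cite{V}.

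In \cite{main}, confinement is proved by contradiction. One first bounds the energy, which requires estimates for Hamiltonians along geodesics. One then compactifies $E$, changes its symplectic form, and uses bubbling arguments to extract a limit from an escaping sequence of curves. The limit is shown to lie entirely at infinity; at boundary points, this uses the Schwarz integral formula. Finally such limits are ruled out, which for cylinders takes an additional length bound from \cite[Lemma 8.4]{IV}. Separately, the existence of the connections is deduced from the homotopy types of several spaces of flat connections.

Maximum principles are a familiar tool in this subject; see for instance \cite{oh,as}, and \cite{book} for the idea of projecting to the base of a Lefschetz fibration. Two features of the present situation obstruct their usual application. After the connection has been trivialized, the boundary conditions swing around their endpoints at infinity, with no control on the direction. Moreover, the holonomy around an interior puncture preserves no proper function on $B$.

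\subsection{Contents of this paper}
Our contribution is Proposition \ref{th:estimate}, a direct estimate which replaces all of the confinement argument just described. Its proof has two steps. To bound the boundary values of a curve, we take the Poisson kernel at the endpoint of a boundary condition, and add a multiple of the harmonic measure of the other boundary components. The added term absorbs the swinging. To bound the interior values, we use a coordinate in which the holonomy is a translation, and subtract a harmonic function with the same period. No energy bound is needed. The energy is estimated afterwards, on a compact set, where this is routine.

Section \ref{sec:frames} constructs the connections. The ideas there (flat connections, their trivialization, and the resulting configurations of points) are Seidel's. We only streamline them, by working with the trivializations from the start, so that one extension lemma covers all surfaces. Section \ref{sec:maps} proves the estimate, and Section \ref{sec:floer} deduces the theorem. No result of \cite{main} or \cite{IV} is used. Like \cite{main}, we take for granted exact Floer theory inside a compact region; the facts required are listed in Section \ref{sub:compactness}.

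\section{Frames} \label{sec:frames}

\subsection{Data associated to the ends} \label{sub:ends}
Let $B \subset \bC$ be the open unit disc, $G = \mathit{PU}(1,1)$ its group of holomorphic automorphisms, and $\frakg$ the Lie algebra of $G$. The universal cover $\tilde G$ acts on $B$, and also on $\bR$, which covers $\partial B$ by $\lambda \mapsto e^{i\lambda}$. Call a pair $(a,b) \in \bR^2$ \emph{admissible} if $0 < a-b < 2\pi$; this property is preserved by $\tilde G$.

Since $G$ is simply transitive on cyclically ordered triples in $\partial B$, the group $\tilde G$ is simply transitive on the convex set $\{a > b > c > a - 2\pi\} \subset \bR^3$. Fixing none, one or two of the coordinates shows that:
\begin{equation} \label{eq:cosets}
\cond{$\tilde G$ is diffeomorphic to $\bR^3$. The elements taking one given point of $\bR$ to another form a copy of $\bR^2$. Those taking one given admissible pair to another form a copy of $\bR$.}
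\end{equation}

Suppose we have a set of \emph{labels} $L$, which will later be Lagrangian submanifolds. Each comes with a closed geodesic half-line $\delta_L \subset B$, and a number $\lambda_L \in \bR$ such that $e^{i\lambda_L}$ is the endpoint of $\delta_L$ at infinity. For each ordered pair $(L_0,L_1)$, fix a smooth path $\phi: [0,1] \to \tilde G$ such that
\begin{equation} \label{eq:open-path}
\phi_0 = 1, \qquad \big(\lambda_{L_0},\, \phi_1^{-1}(\lambda_{L_1})\big) \text{ is admissible.}
\end{equation}

For the closed string sector, fix a hyperbolic element $g \in G$. Let $g_0 \in \tilde G$ be the lift which has fixed points on $\bR$. The lift with rotation number $1$ is $\tilde g(\lambda) = g_0(\lambda) + 2\pi$. Fix a smooth path $\phi^{\cl}: \bR \to \tilde G$ with
\begin{equation} \label{eq:closed-path}
\phi^{\cl}_0 = 1, \qquad \phi^{\cl}_{t+1} = \phi^{\cl}_t\, \tilde g.
\end{equation}
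Also fix an open interval $I \subset \bR$, bounded by consecutive fixed points of $g_0$, on which $g_0(\lambda) < \lambda$. Its length is less than $2\pi$.

\subsection{Surfaces}
By a \emph{disc} with $d \geq 1$ inputs, we mean a closed disc with boundary points $\zeta_0,\dots,\zeta_d$ removed, numbered anticlockwise. A \emph{punctured disc}, with $d \geq 0$ inputs, has one interior point removed as well. In either case, the boundary component $\partial_k S$ following $\zeta_k$ carries a label $L_k$. There are strip-like ends
\[
\epsilon_0: \bR^{\leq 0} \times [0,1] \to S \quad \text{(the output)}, \qquad
\epsilon_1,\dots,\epsilon_d: \bR^{\geq 0} \times [0,1] \to S \quad \text{(the inputs)}.
\]
The sides $t = 0$ and $t = 1$ of $\epsilon_j$ are labelled by $(L_0,L_d)$ if $j = 0$, and by $(L_{j-1},L_j)$ otherwise. Write $\phi_{j,t}$ for the path \eqref{eq:open-path} belonging to that pair.

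Using $z \mapsto e^{-2\pi z}$, we identify the universal cover of a punctured disc with
\[
\tilde S = \{\mathrm{re}(z) \geq 0\} \setminus \{ i(t_j + m) : 0 \leq j \leq d,\; m \in \bZ\}, \qquad 0 = t_0 > \cdots > t_d > -1.
\]
Put $T(z) = z+i$ and $\eta(z) = \mathrm{im}(z)$. Lift $\epsilon_j$ to the end at $it_j$, and lift $\partial_k S$ to the boundary interval $\partial_k$ just below $it_k$. The two sides of $\epsilon_0$ then lie on $\partial_0$ and $T\partial_d$. We equip the interior puncture with a cylindrical end, \emph{together with a lift} $\epsilon_{\cl}: \{\mathrm{re}(z) \geq 0\} \to \tilde S$. This lift is a holomorphic embedding such that $\epsilon_{\cl}(z) - z$ is bounded and $T$-periodic. Germs of such maps form a convex set.

To treat both kinds of surfaces together, we agree that for a disc, $\tilde S = S$ and $\eta = 0$, and that $T$, $g$, $g_0$, $\tilde g$ stand for the identity.

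A \emph{frame} on $S$ is a smooth map $\Phi: \tilde S \to \tilde G$ with $\Phi(Tz) = \Phi(z)\tilde g$, such that:
\begin{align}
\label{eq:f1} & \cond{$\Phi(\epsilon_j(s,t)) = \phi_{j,t}\, h_j$ for some constants $h_j \in \tilde G$.} \\
\label{eq:f2} & \cond{Along $\partial_k$, the point $\xi_k = \Phi(z)^{-1}(\lambda_{L_k}) \in \bR$ is constant.} \\
\label{eq:f3} & \cond{For a disc, $h_0 = 1$. For a punctured disc, $\Phi(\epsilon_{\cl}(s+it)) = \phi_t^{\cl}$, and at least one $\xi_k$ lies in $I$.}
\end{align}
The form $A = (d\Phi)\Phi^{-1} \in \Omega^1(S,\frakg)$ is the associated flat connection. Because of \eqref{eq:f3}, it determines $\Phi$. The strip $\bR \times [0,1]$ has the frame $\Phi = \phi_t$. We also allow the cylinder $\bR \times S^1$, with $\tilde S = \bC$, the same $T$ and $\eta$ as for punctured discs, and $\Phi(s+it) = \phi^{\cl}_t$.

Conditions \eqref{eq:f1} and \eqref{eq:f2} are compatible precisely if $h_j$ takes the pair
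\begin{equation} \label{eq:pairs}
(\xi_0,\, \tilde g^{-1}\xi_d) \;\text{ for } j = 0, \qquad (\xi_{j-1},\,\xi_j) \;\text{ for } j > 0
\end{equation}
to the admissible pair \eqref{eq:open-path} of the $j$-th end. Let $\Xi$ be the set of those $\xi = (\xi_0,\dots,\xi_d)$ which make all pairs \eqref{eq:pairs} admissible, and which obey \eqref{eq:f3}. For a disc, the last requirement fixes $\xi_0$ and $\xi_d$.

\begin{lemma} \label{th:config}
$\Xi$ is diffeomorphic to a Euclidean space. For $\xi \in \Xi$, the points $\xi_k$ are distinct modulo $2\pi$. For a punctured disc, all the points $g_0^m(\xi_k)$, $m \in \bZ$, lie in $I$ and are distinct modulo $2\pi$.
\end{lemma}

\begin{proof}
For a disc, $\xi_0 - \xi_d \in (0,2\pi)$ is fixed, and the conditions reduce to $\xi_0 > \cdots > \xi_d$. For a punctured disc, $\xi_0 - \tilde g^{-1}\xi_d < 2\pi$ means $g_0(\xi_0) < \xi_d$. Hence
\begin{equation} \label{eq:chain}
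\xi_0 > \xi_1 > \cdots > \xi_d > g_0(\xi_0).
\end{equation}
The interval $[g_0(\xi_0),\xi_0]$ contains no fixed point of $g_0$ and meets $I$, so it lies in $I$. Conversely, if points of $I$ satisfy \eqref{eq:chain}, all pairs \eqref{eq:pairs} are admissible, since $I$ has length less than $2\pi$. Now choose an increasing coordinate $I \cong \bR$ in which $g_0$ is translation by $-1$. Then \eqref{eq:chain} defines a nonempty open convex set, and the last claim is evident.
\end{proof}

\begin{lemma} \label{th:extend}
Take a smooth family of labelled discs or punctured discs, with ends, over a manifold $R$. Suppose that a smooth family of frames is given near a closed subset $R_0 \subset R$. Then there is a smooth family of frames over $R$ which agrees with it over $R_0$.
\end{lemma}

\begin{proof}
If the fibre of a smooth bundle is a Euclidean space, any section over a closed subset which extends smoothly locally also extends globally \cite[Chapter I, Theorem 5.7]{kn}. Apply this four times, always keeping the given data over a closed neighbourhood of $R_0$.

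First extend $\xi: R \to \Xi$, using Lemma \ref{th:config}. Next extend the $h_j$ (other than $h_0 = 1$ for discs), subject to the condition stated at \eqref{eq:pairs}; by \eqref{eq:cosets}, the fibre is $\bR$. This defines $\Phi$ on all the ends. Then extend $\Phi$ along the boundary, subject to \eqref{eq:f2}; the fibre is $\bR^2$. Finally extend $\Phi$ to the interior, as a section of $(\tilde S \times \tilde G)/\langle T \rangle \to S$; the fibre is $\bR^3$.
\end{proof}

\subsection{Gluing} \label{sub:gluing}
Glue the output of one framed surface to an input of another, with matching labels, at most one of the two being punctured. On the neck, both frames have the form $\phi_t$ times a constant. Keep the frame of the punctured piece if there is one, and otherwise that of the piece carrying the remaining output. Multiply the other frame on the right by the constant which makes the two agree.

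In the punctured case, the new cover is formed by attaching the disc to the preferred lift of the end in question, and further copies of it to the $T$-translates of that lift. The preferred lift of the new output is the one in the original cover or in the first copy. The interval $\partial_0$ of the punctured piece then becomes part of one of the new $\partial_k$, so \eqref{eq:f3} persists. Thus the glued surface has a frame. Iterated gluing does not depend on the order, since the forms $A$ are simply patched together.

Consider the moduli spaces of discs with $d \geq 2$ inputs, and of punctured discs with $d \geq 0$ inputs. Their Deligne--Mumford compactifications add trees of such surfaces. Choose ends on the universal families, consistently with gluing, as in \cite[Section 9g]{book}; the same induction works for $\epsilon_{\cl}$, by convexity.

Now proceed by induction on $d$, first for discs and then for punctured discs. For each sequence of labels, gluing the earlier choices defines frames outside a compact subset of the moduli space. Lemma \ref{th:extend} extends them over the rest, after enlarging that compact subset. We fix these frames from now on.

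A \emph{family} will mean one of these universal families with a fixed sequence of labels, or else a single labelled strip, or the cylinder. Constants and compact sets are called \emph{uniform} if they can be chosen once for the entire family.

\section{Maps to the base} \label{sec:maps}

\subsection{Coordinates adapted to a boundary component}
Fix a framed surface and an index $k$. On the target, we use the M\"obius transformation
\begin{equation} \label{eq:poisson}
F_k(w) = i\,\frac{e^{i\xi_k} + w}{e^{i\xi_k} - w}, \qquad \mathrm{im}\, F_k(w) = \frac{1-|w|^2}{|e^{i\xi_k} - w|^2}.
\end{equation}
It maps $B$ onto the upper half-plane, and $e^{i\xi_k}$ to $\infty$. For $z \in \partial_k$, the half-line $\Phi(z)^{-1}\delta_{L_k}$ ends at $e^{i\xi_k}$. Its image under $F_k$ is therefore a vertical half-line pointing upwards, whose real part we denote by $c_k(z)$.

On the domain, the Riemann mapping theorem gives a conformal embedding
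\[
\sigma_k + i\tau_k: \tilde S \longrightarrow \bR \times [0,1]
\]
which takes $\partial_k$ onto $\bR \times \{0\}$, and all other boundary components into $\bR \times \{1\}$. It is smooth up to the boundary, by reflection. Finally, let $D = \{-1 \leq \eta \leq 0\} \subset \tilde S$. This contains all the $\partial_k$, and its $T$-translates cover $\tilde S$.

\begin{lemma} \label{th:uniform}
In any family:

(i) $\xi$ stays in a uniform compact subset of $\Xi$;

(ii) $\Phi(D)$ lies in a uniform compact subset $\Gamma \subset \tilde G$;

(iii) $|dc_k/d\sigma_k| < \kappa$ along $\partial_k$, for a uniform constant $\kappa$.
\end{lemma}

\begin{proof}
For the strip and the cylinder, this is clear. Otherwise, it suffices to work near one point of the compactified moduli space. There, $S$ is glued from one or more pieces, each varying in a compact subset of its own moduli space. On each piece, $\Phi$ is the frame of that piece times a constant. These constants depend continuously on the pieces, and not at all on the gluing lengths. This proves (i).

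Frames are independent of $s$ on ends and necks, so (ii) follows as well for discs. For punctured discs, the same argument bounds $\Phi$ on the region $D'$ made up of the part $D$ of the punctured piece, the adjacent lifts of its strip-like ends, and the pieces attached to them. As the gluing lengths go to infinity, the coordinate $e^{-2\pi z}$ of $S$ converges to that of the punctured piece, and the other pieces shrink to boundary points. So $\eta$ is uniformly bounded on $D'$. (On the cylindrical end, the two versions of $\eta$ differ by a bounded harmonic function, controlled by its values on the boundary circle.) Hence a bounded number of translates of $D'$ cover $D$, which gives (ii).

The function $c_k$ is locally constant along ends and necks. On the remaining compact part of each piece, its derivative is bounded. For (iii), it is therefore enough to bound $|d\sigma_k|$ from below on that part of $\partial_k$. By the Cauchy--Riemann equations, $|d\sigma_k|$ is the normal derivative of $\tau_k$.

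Restrict $\tau_k$ to a piece of $\tilde S$ which meets $\partial_k$, with its ends cut off at a fixed length. It is harmonic, takes values in $[0,1]$, and equals $0$ or $1$ on each boundary arc. Both values occur, because the two sides of an end or neck lie on different components of $\partial \tilde S$. By reflection, any sequence of such functions has a subsequence converging smoothly on compact subsets, up to the boundary arcs. The limit is nonconstant, so by Hopf's lemma its normal derivative is nonzero along an arc where it vanishes. This yields the lower bound.
\end{proof}

\subsection{The estimate}
Write $X_\gamma$ for the vector field on $B$ generated by $\gamma \in \frakg$, and $X_A$ for the resulting one-form on $S$ with values in vector fields.

\begin{prop} \label{th:estimate}
Fix a family and a compact subset $V \subset B$. There is a compact subset $V' \subset B$ with the following property. Let $S$ be a member of the family and $w: S \to B$ a smooth map. Suppose that $U = w^{-1}(B \setminus V)$ has compact closure in $S$, and that
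\begin{equation} \label{eq:base}
(Dw - X_A)^{0,1} = 0 \;\text{ on } U, \qquad w(U \cap \partial_k S) \subset \delta_{L_k}.
\end{equation}
Then $w(S) \subset V'$.
\end{prop}

\begin{proof}
Define $v: \tilde S \to B$ by $v(z) = \Phi(z)^{-1} w(z)$. Then $v(Tz) = g^{-1}v(z)$. Since $Dw - X_A = D(\Phi(z)) \circ Dv$, the map $v$ is holomorphic on the preimage $\tilde U$ of $U$.

\smallskip
\emph{Step 1: boundary values.} Fix $k$, and write $F_k \circ v = x + iy$. We claim that for a uniform $C > 0$,
\begin{equation} \label{eq:away}
y(z) \leq C \quad \text{if } z \notin \tilde U, \text{ or if } z \in \partial\tilde S \setminus \partial_k.
\end{equation}
By \eqref{eq:poisson}, it is enough to keep $v(z)$ at a uniform Euclidean distance from $e^{i\xi_k}$. For $z$ as in \eqref{eq:away}, $v(z)$ lies in a set of one of the forms
\[
g^{m}\Gamma^{-1} V, \qquad\quad g^{m} h^{-1}\delta_{L_j} \;\text{ with } h \in \Gamma,\;\; h^{-1}\lambda_{L_j} = \xi_j,\;\; (j,m) \neq (k,0),
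\]
where $m = 0$ for discs. For each $m$, the closures of these sets in the closed unit disc form a compact family. They miss $e^{i\xi_k}$ by Lemma \ref{th:config}, which gives the bound for any finite number of values of $m$. In the punctured case, the closures also miss the two fixed points of $g$. Hence they converge uniformly to those points as $m \to \pm\infty$. The fixed points stay away from $e^{i\xi_k}$ by Lemma \ref{th:uniform}(i). This proves \eqref{eq:away}.

The set $\{y > C\}$ has compact closure in $\tilde S$. Indeed, it lies in $\tilde U$, and $\tilde U \cap D$ has compact closure. In the punctured case, $v(T^m(\tilde U \cap D))$ converges to a fixed point of $g$ as $m \to \pm\infty$, and $\mathrm{im}\, F_k$ vanishes there. So only finitely many translates of $D$ meet $\{y > C\}$.

Now consider
\[
f = y + \kappa \tau_k,
\]
and suppose that $\sup f > C + \kappa$. Then the supremum is attained, and $y > C$ wherever it is attained. By \eqref{eq:away}, a maximum point lies in $\tilde U$, and if it is a boundary point, it lies on $\partial_k$. But along $\tilde U \cap \partial_k$ we have $x = c_k$. The inward derivative of $f$ there is
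\[
\frac{\partial f}{\partial \tau_k} = \frac{\partial x}{\partial \sigma_k} + \kappa = \frac{dc_k}{d\sigma_k} + \kappa > 0,
\]
which is impossible at a maximum. So all maximum points are interior, and $f$ is harmonic near them. They therefore form an open and closed subset of $\tilde S$ disjoint from the boundary, which is a contradiction.

We conclude that $y \leq C + \kappa$. For $z \in \tilde U \cap \partial_k$, the point $x + iy$ lies on an upward vertical half-line, whose initial point is in a uniform compact subset of the upper half-plane. Hence $v(z)$ lies in a uniform compact subset of $B$, and so does $w(z) = \Phi(z)v(z)$. After a uniform enlargement of $V$, we may thus assume that $U$ is disjoint from $\partial S$. (For the cylinder, this step is empty.)

\smallskip
\emph{Step 2: interior values.} Choose a conformal isomorphism $\Lambda: B \to \bR + i(0,\pi)$ such that $\Lambda \circ g^{-1} = \Lambda + \ell$ with $\ell \in \bR$. This is possible since $g$ is hyperbolic, or else the identity. The function
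\[
\Lambda \circ v - \ell \eta
\]
is $T$-invariant, so it descends to $S$. Its real and imaginary parts are harmonic on $U$. For $z \in D \setminus \tilde U$ we have $v(z) \in \Gamma^{-1}V$ and $|\eta(z)| \leq 1$. So, outside $U$, the function takes values in a uniform compact rectangle $[a,b] + i[a',b'] \subset \bR + i(0,\pi)$. The set $U$ has compact closure and no points on $\partial S$. By the maximum principle, applied to both parts, the function takes values in that rectangle everywhere. Hence $v(D)$ lies in a uniform compact subset of $B$, and so does $w(S) \subset \Gamma\, v(D)$.
\end{proof}

\begin{remark}
The length bound of \cite[Lemma 8.4]{IV} is the modulus of the annulus $B/\langle g \rangle$. Step 2 uses the flat coordinate on the same annulus.
\end{remark}

\section{The Fukaya category and the closed-open string map} \label{sec:floer}

\subsection{The total space} \label{sub:space}
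Equip $B$ with the hyperbolic area form $\omega_B$. Let $\gamma \mapsto H_\gamma$ be the moment map, so that $\omega_B(\cdot,X_\gamma) = dH_\gamma$. Let $(M,\omega_M)$ be a compact exact symplectic manifold with boundary. It should carry a compatible almost complex structure $J_M$ which is weakly convex: a connected $J_M$-holomorphic curve without boundary is either disjoint from $\partial M$ or contained in it.

Let $(E,\omega_E = d\theta_E)$ be an exact symplectic manifold with boundary, and $\pi: E \to B$ a proper map, such that:
\begin{align}
\label{eq:e1} & \cond{Outside a compact subset of $B$, $\pi$ is locally (over the base) isomorphic to the projection $(B \times M, \omega_B + \omega_M) \to B$.} \\
\label{eq:e2} & \cond{A neighbourhood of $\partial E$ is identified with the product of $B$ and a neighbourhood of $\partial M$, compatibly with $\pi$ and the symplectic forms.}
\end{align}
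This includes all the spaces of \cite[Section 4a]{main}. The critical points of $\pi$ are unrestricted.

An \emph{object} is a connected, properly embedded, exact Lagrangian submanifold $L \subset E$ disjoint from $\partial E$, together with $(\delta_L,\lambda_L)$ as in Section \ref{sub:ends}, such that $\pi(L)$ lies in the union of $\delta_L$ and a compact set. The objects are our labels.

Let $\cH_\gamma$ be the space of functions which differ from $\pi^*H_\gamma$ by a function with compact support in $E \setminus \partial E$. Let $\cJ$ be the space of compatible almost complex structures which equal $i \oplus J_M$ near $\partial E$, and make $\pi$ holomorphic outside a compact set. Whenever such data depend on parameters, the compact sets and the neighbourhood of $\partial E$ are to be independent of the parameters. By \eqref{eq:e1} and \eqref{eq:e2}, the vector field of any function in $\cH_\gamma$ is tangent to $\partial E$. It projects to $X_\gamma$ both near $\partial E$ and outside a compact set, so its flow is complete, also in the time-dependent case.

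A \emph{Floer datum} for $(L_0,L_1)$ consists of a path \eqref{eq:open-path}, functions $H_t \in \cH_{a_t}$ where $a_t = (d\phi_t/dt)\phi_t^{-1}$, and $J_t \in \cJ$. A closed string Floer datum is defined in the same way from \eqref{eq:closed-path}, with $H_t$ and $J_t$ one-periodic. Its \emph{generators} are the time-one chords of $H$ from $L_0$ to $L_1$, respectively the one-periodic orbits. A Floer datum is \emph{regular} if the generators are nondegenerate and all Floer trajectories are regular.

\begin{lemma} \label{th:generators}
The generators of a Floer datum lie in a compact subset of $E \setminus \partial E$.
\end{lemma}

\begin{proof}
A flow line $x$ which avoids a sufficiently large compact set, or lies in $\partial E$, satisfies $\pi(x(t)) = \phi_t\,\pi(x(0))$. This is impossible for a periodic orbit, since $g$ has no fixed point in $B$. For a chord avoiding such a compact set, it forces $\pi(x(0)) \in \delta_{L_0} \cap \phi_1^{-1}\delta_{L_1}$. That intersection is compact, since the half-lines have different endpoints. So all generators meet a fixed compact set, and by completeness of the flow they form a compact space. None of them touches $\partial E$, which is invariant and disjoint from the Lagrangians.
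\end{proof}

\subsection{Compactness} \label{sub:compactness}
Fix Floer data with nondegenerate generators, and frames as in Section \ref{sub:gluing}. A \emph{perturbation datum} on a framed surface consists of $K \in \Omega^1(S,C^\infty(E))$, with $K(Y) \in \cH_{A(Y)}$ for $Y \in TS$, and of $J_z \in \cJ$ for $z \in S$. On each end, it must equal the relevant Floer datum $(H_t\,dt, J_t)$, which makes sense by \eqref{eq:f1} and \eqref{eq:f3}.

On the universal families, we ask for consistency as in \cite[Section 9i]{book}: the data equal the Floer data on the necks, and agree with the glued data to infinite order along the boundary strata. Such data can always be extended from the boundary strata. For $K - \pi^*H_A$, use a partition of unity. For $J$, do the same with the associated metrics, and apply the polar retraction to compatible almost complex structures; this respects the splittings into base and fibre directions.

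We consider maps $u: S \to E$ which converge to generators on the ends, and satisfy
\begin{equation} \label{eq:cr}
(Du - X_K)^{0,1} = 0, \qquad u(\partial_k S) \subset L_k.
\end{equation}
On the strip and cylinder, we use the translation-invariant data, so that this is Floer's equation. We use three standard facts about such equations. They can be found in \cite[Sections 8--9]{book} and \cite{fhs}; for interior punctures, see also \cite{abouzaid,ganatra}.
\begin{align}
\label{eq:s1} & \cond{In a family, a sequence of solutions with bounded energy and with images in a compact subset of $E$ has a subsequence converging to a broken solution. The images converge as well. There are no bubbles, by exactness.} \\
\label{eq:s2} & \cond{A generic perturbation of $H$ in an open set makes the generators meeting that set nondegenerate. The same holds for $J_t$ and regularity of nonstationary Floer trajectories. In a universal family, it holds for $K$ and regularity of the solutions whose graphs meet the open set.} \\
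\label{eq:s3} & \cond{Suppose that all solutions are regular, and that in each family they have bounded energy and stay in a compact subset of $E \setminus \partial E$. Then the zero-dimensional moduli spaces are finite. The one-dimensional ones compactify to one-manifolds, whose boundary points are the broken solutions made of two isolated pieces.}
\end{align}
Floer trajectories are counted modulo translation. We do not assume, as \cite{book} does, that $K(Y)$ vanishes on $L_k$ for $Y$ tangent to $\partial_k S$. The only effect is the boundary term in \eqref{eq:energy} below.

\begin{prop} \label{th:compact}
In any family, the solutions of \eqref{eq:cr} have bounded energy, and lie in a compact subset of $E \setminus \partial E$.
\end{prop}

\begin{proof}
Take a compact $V \subset B$ whose interior contains the projections of all generators for the ends. Make it so large that, outside $\pi^{-1}(V)$, the map $\pi$ is $J_z$-holomorphic, $X_K$ projects to $X_A$, and $L_k$ lies over $\delta_{L_k}$. Then $w = \pi \circ u$ satisfies the assumptions of Proposition \ref{th:estimate}. So all solutions lie in the compact set $\pi^{-1}(V')$.

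Write $\theta_E|L = dP_L$. Let $\mathfrak{a}(x) = \int (H_t\,dt - x^*\theta_E) + P_{L_1}(x(1)) - P_{L_0}(x(0))$ be the action of a chord from $L_0$ to $L_1$; for orbits, omit the last two terms. By Stokes, a solution with output $x_0$ has energy
\begin{equation} \label{eq:energy}
\tfrac12 \int_S |Du - X_K|^2 = \mathfrak{a}(x_0) - \sum_{\text{inputs } x} \mathfrak{a}(x) + \int_S R_K(u) - \int_{\partial S} K(u),
\end{equation}
where $R_K = \big(\partial_s K(\partial_t) - \partial_t K(\partial_s) + \omega_E(X_K(\partial_s),X_K(\partial_t))\big)\,ds \wedge dt$. Both integrands on the right vanish on the ends and necks. On the rest of $S$, they are uniformly bounded, because $u$ stays in $\pi^{-1}(V')$. There are only finitely many generators, so the energy is bounded.

Near $\partial E$, the $M$-component of a solution is $J_M$-holomorphic. By weak convexity, $u^{-1}(\partial E)$ is open as well as closed. It is empty, since the limits of $u$ avoid $\partial E$. This also applies to each component of a broken solution. By \eqref{eq:s1}, no sequence of solutions can approach $\partial E$.
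\end{proof}

\subsection{Transversality} \label{sub:transversality}
Perturbations must have compact support, so one has to check that they reach every solution.

Start with any Floer datum. By Lemma \ref{th:generators}, its generators lie in an open set $O$ with compact closure in $E \setminus \partial E$. Perturb $H$ by terms vanishing to infinite order outside $O$. A new generator avoiding $O$ would be a generator of the original datum, which is absurd. So \eqref{eq:s2} makes all generators nondegenerate. Every Floer trajectory enters any neighbourhood of the generators, so a compactly supported perturbation of $J_t$ then makes the datum regular.

Now fix regular Floer data, and choose perturbation data by induction, in the same order as the frames. Only finitely many earlier choices enter into each family. Extend them arbitrarily over that family. By Proposition \ref{th:compact}, all solutions lie in an open set $O$ with compact closure in $E \setminus \partial E$.

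Let $\Omega$ be an open subset of the universal surface, which meets every fibre and avoids the ends and necks. Perturb $K$ by terms vanishing to infinite order outside $\Omega \times O$ and along the boundary strata. Suppose that the graph of a perturbed solution missed $\Omega \times O$. Then it would solve the unperturbed equation, hence take values in $O$, and its graph would meet $\Omega \times O$ after all. So \eqref{eq:s2} makes all solutions regular. The perturbed data belong to the same class as before, and Proposition \ref{th:compact} still applies to them.

\subsection{Conclusion}
We can now prove Theorem \ref{th:main}. Paths \eqref{eq:open-path} exist because $\tilde G$ is connected and transitive on $\bR$, and paths \eqref{eq:closed-path} exist for every $g$. Section \ref{sub:transversality} completes them to regular Floer data, and provides regular perturbation data for any choice of regular Floer data. Proposition \ref{th:compact} supplies the remaining assumptions of \eqref{eq:s3}.

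Let $\CF^*(L_0,L_1)$ and $\CF^*(E,1)$ be the $\bZ/2$-vector spaces spanned by the generators. They are finite-dimensional by Lemma \ref{th:generators}. Counting isolated Floer trajectories defines maps $\mu^1$ and $\partial$ on them, which square to zero by \eqref{eq:s3}. This proves (i).

Counting isolated solutions on discs, and on punctured discs, defines
\begin{align*}
& \mu^d: \CF^*(L_{d-1},L_d) \otimes \cdots \otimes \CF^*(L_0,L_1) \longrightarrow \CF^*(L_0,L_d), \\
& \CO^d: \CF^*(E,1) \otimes \CF^*(L_{d-1},L_d) \otimes \cdots \otimes \CF^*(L_0,L_1) \longrightarrow \CF^*(L_0,L_d),
\end{align*}
for $d \geq 2$ and $d \geq 0$ respectively. For discs, the boundary points of the one-dimensional moduli spaces give the $A_\infty$-relations, which proves (ii).

For punctured discs, there are three kinds of boundary points: a disc or strip splits off at the output, a disc or strip splits off at the inputs, or a cylinder splits off at the interior puncture. Their total number is even, so
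\begin{align*}
& \sum_{i \geq 0,\, j \geq 0} \mu^{d-j+1}\big(a_d,\dots,\CO^j(x;a_{i+j},\dots,a_{i+1}),a_i,\dots,a_1\big) \\
& \quad + \sum_{i \geq 0,\, j \geq 1} \CO^{d-j+1}\big(x;a_d,\dots,\mu^j(a_{i+j},\dots,a_{i+1}),a_i,\dots,a_1\big)
= \CO^d(\partial x; a_d,\dots,a_1).
\end{align*}
The left hand side is the Hochschild differential of the cochain $\CO(x) = (\CO^d(x;\dots))_{d \geq 0}$. This proves (iii). \qed

\begin{remark}
These are the same structures as in \cite{main}. Our forms $A$ are flat connections of the kind used there. The only further condition in \cite{main} is that the $J_z$ extend smoothly to a compactification of $E$. We have no need for it, but it can be imposed, as it survives gluing, interpolation and compactly supported perturbation. Our data then become a permitted choice in Seidel's construction. The variant in \cite[Section 4]{main}, which uses affine transformations only, is the case where all paths and frames fix one point at infinity. For it, replace \eqref{eq:cosets} by the fact that the affine group is simply transitive on ordered pairs $a > b$; the estimate needs no change.
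\end{remark}

\end{document}
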